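# Conformal Mechanics of Planar Curves Beyond Self-Similarity

Claude

*Autonomous unpublished manuscript*

## Abstract

Guven and Manrique identified logarithmic spirals, plain or periodically decorated, as tension-free equilibria of the two simplest Möbius invariant energies of a planar curve. They proposed that vanishing tension implies self-similarity in general. Here local energies of every order are examined. The four conserved currents form the coefficients of one complex quadratic polynomial. It follows that every equilibrium is a conformal image of a tension-free one, and that a tension-free spiral is recovered from its conformal curvature by one quadrature. Self-similarity, however, fails beyond the two simplest energies. For the conformal bending energy there is a sharp threshold in the two Lagrange multipliers. Up to it, every complete equilibrium is a loxodrome. Above it, almost all decorations are quasi-periodic and never repeat. Every non-quadratic function of the conformal curvature, and also the square of its derivative, gives rise to chaotic spirals for an open set of multipliers. Every binary sequence is then realized by a tension-free spiral, all with the same torque and scaling current. A criterion for this behavior is obtained at arbitrary order.

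## 1 Introduction

A snail enlarges its shell without altering its shape, and the outline it leaves behind is a logarithmic spiral. Many shells also carry ribs, each a scaled and rotated copy of the last. Is such repetition forced by the absence of a length scale? Guven and Manrique [1] gave this question a mechanical form. Let $t$ be the conformal arc-length of a planar curve, $K$ its conformal curvature, and $K_j=d^jK/dt^j$. Every smooth density $L$ defines a Möbius invariant energy
$$H=\int dt\,L(K,K_1,\dots,K_n).\tag{1}$$
Its equilibria conserve a tension $F$, a torque $M$, a scaling current $S$ and a special conformal current $G$. A non-vanishing tension introduces a length.

For $L=1$ the tension-free states are logarithmic spirals. For $L=K+\beta$, reference [1] constructs periodically decorated spirals labelled by $S$ and $M$. It asserts that, for any energy, all equilibria descend from tension-free states and that these states are self-similar. The bending energy $\int dt\,K^2$ and the energy $\int dt\,K_1^2$ are proposed there for further study.

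Much is known about conformal arc-length itself. Loxodromes, the Möbius images of logarithmic spirals, maximize it [2], and they attract its gradient flow on curves with periodic $K$ [3]. Guven has constructed its tension-free states in space [4]. The energy linear in $K$ has a counterpart for null curves in de Sitter space, which Musso and Nicolodi integrated using its momentum map [5]. The same authors related null curves to the KdV hierarchy [6]. At higher order, invariant Euler-Lagrange (EL) equations are available from the work of Kogan and Olver [7] and, explicitly for the Möbius plane, from that of Kruglikov, Schneider and Steneker [8]. Invariant forms of Noether's laws are developed in [9]. The concern here is the global behavior of the solutions.

Call a curve *complete* if $t$ ranges over the whole real line, and *bounded* if, in addition, $K$ and each of its derivatives are bounded. The first result proves the first assertion of [1] and determines exactly when the second holds.

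**(A)** *For every density $L$, each equilibrium is a Möbius image of a tension-free one. Each bounded equilibrium is a Möbius image of a tension-free spiral, given by one quadrature unless all its currents vanish. This spiral is self-similar if and only if $K$ is periodic.*

It is natural to supplement an energy by the terms $\alpha K+\beta$. These are the two densities treated in [1], and they act as multipliers for total conformal curvature and length. For the bending energy there is a sharp threshold.

**(B)** *Let $L=\frac12K^2+\alpha K+\beta$. Every complete equilibrium is bounded. If*
$$\beta+\tfrac{3}{10}\alpha^2\le4,$$
*every complete equilibrium is a loxodrome. Otherwise there is a three-parameter family of two-tori of decorated tension-free spirals. For almost all values of these parameters, $K$ is quasi-periodic and the spirals are not self-similar.*

In particular, the pure bending energy has no complete decorated spirals. For periodic $K$, this special case also follows from the monotonicity of $\int dt\,K^2$ along the flow of Andrews and Wheeler [3].

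Call an energy *chaotic* if it has a family of bounded tension-free spirals, indexed by all bi-infinite binary sequences, with these properties:

- all have the same $(S,M)\ne(0,0)$;
- two of them are similar only if their sequences differ by a shift;
- a spiral is self-similar if and only if its sequence is periodic.

Given a density $L_0$ and a constant $k$, let $V(K)=L_0(K,0,\dots,0)$. The linearization of the EL derivative $\delta\!\int\! dt\,L_0/\delta K$ about $K=k$ is self-adjoint with constant coefficients. It therefore has the form $e(d^2/dt^2)$, where $e$ is a polynomial. Define
$$\Delta=V'''(k)+3e'(0).\tag{2}$$

**(C)** *Let $L_0$ have order $n\ge0$. Suppose that $\partial^2L_0/\partial K_n^2\ne0$ at $(k,0,\dots,0)$ and that $\Delta\neq0$. For every $\gamma$ in a half-line, the energy with density $L_0+\frac12\gamma K^2+\alpha K+\beta$ is chaotic for a non-empty open set of $(\alpha,\beta)$. The conclusion holds with $\gamma=0$ if $L_0=K_1^2/2$, or if $L_0$ is any smooth function of $K$ other than a polynomial of degree at most two.*

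Among the densities $\frac b2K_1^2+V(K)$, which include all of those named above, the criterion misses only the integrable KdV densities (section 6.5).

The proof of (B) uses the finite-gap method of Novikov and Dubrovin [10, 11]. The proof of (C) reduces the problem to a fourth-order equation whose horseshoe is known [12, 13]. A reduction of this kind was used for water waves by Buffoni, Groves and Toland [14].

## 2 Conformal invariants in complex form

Identify the plane with $\mathbb C$, completed to a sphere. Consider a smooth curve $z(s)$ with arc-length $s$ and Frenet curvature $\kappa$, and suppose that $\kappa'=d\kappa/ds$ never vanishes. After a reflection, $\kappa'<0$. With $\mu=|\kappa'|^{-1/2}$, the invariants of [1] are
$$dt=ds/\mu,\qquad K=-\mu\mu''-\tfrac12\kappa^2\mu^2+\tfrac12\mu'^2.\tag{3}$$
A dot, or $\partial$, will denote $d/dt$.

### 2.1 Conformal curvature as a potential

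Let $\{z,t\}=\dddot z/\dot z-\frac32(\ddot z/\dot z)^2$ be the Schwarzian derivative. Since $z''=i\kappa z'$, one has $\{z,s\}=\kappa^2/2+i\kappa'$. The chain rule reads $\{z,t\}=\mu^2\{z,s\}+\{s,t\}$, with $\{s,t\}=\mu\mu''-\mu'^2/2$. Hence
$$\{z,t\}=-U,\qquad U=K+i.\tag{4}$$
Conversely, for any real function $K$, the solutions of (4) are the ratios of independent solutions of $\ddot\psi=\frac12U\psi$. They are Möbius images of one another, and $t$ is their conformal arc-length. This is the classical inversive Frenet equation (see [3]).

### 2.2 A third-order operator

Define
$$\mathcal D=\partial^3-2U\partial-\dot U,\qquad B(v,w)=w\ddot v-\dot w\dot v+\ddot wv-2Uvw,\tag{5}$$
so that $\dot B=w\,\mathcal Dv+v\,\mathcal Dw$. The kernel of $\mathcal D$ is spanned by products of solutions $\psi$. It therefore consists of the functions $p(z)/\dot z$, where $p$ is a polynomial of degree at most two. For two such polynomials, substitution gives
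$$B(q/\dot z,\,p/\dot z)=p\,q_{zz}-p_zq_z+p_{zz}\,q.\tag{6}$$
These facts hold for any complex function $U$.

## 3 Conserved tension and critical points

### 3.1 The Euler-Lagrange equation

Set
$$\Pi_j=\sum_{l\ge j}(-\partial)^{l-j}\frac{\partial L}{\partial K_l},\qquad E=\Pi_0,\qquad T=L-\sum_{j\ge1}K_j\Pi_j.$$
Then $\dot T=E\dot K$. Suppose that a deformation changes $K$ by $\delta K$ and $dt$ by $\eta\,dt$. Since $\delta K_j=\partial\,\delta K_{j-1}-\eta K_j$, integration by parts gives, modulo boundary terms,
$$\delta H=\int dt\,(E\,\delta K+T\eta).\tag{7}$$

Write the deformation as $\delta z=v\dot z$, with $v$ complex. The Schwarzian with respect to the old parameter changes by $\mathcal Dv$. By the chain rule and (4), it also changes by $-\delta K-2\eta U+\ddot\eta$. Therefore
$$\eta=-\tfrac12\operatorname{Im}\mathcal Dv,\qquad\delta K=-\operatorname{Re}\mathcal Dv-2K\eta+\ddot\eta.$$
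Introduce the local invariant
$$w=E+i\Lambda,\qquad2\Lambda=2KE-T-\ddot E.\tag{8}$$
Eq. (7) becomes
$$\delta H=-\operatorname{Re}\int dt\,w\,\mathcal Dv=\operatorname{Re}\int dt\,v\,\mathcal Dw-\big[\operatorname{Re}B(v,w)\big].\tag{9}$$
The omitted boundary terms are linear in $\mathcal Dv$ and its derivatives.

The EL equation is thus $\mathcal Dw=0$. In terms of $D=\partial^3-2K\partial-\dot K$, its real and imaginary parts are
$$DE=-2\dot\Lambda,\qquad D\Lambda=2\dot E.\tag{10}$$
The first is an identity, reflecting reparametrization invariance.

### 3.2 The four currents form one polynomial

By section 2.2, a curve is in equilibrium if and only if
$$w\,\dot z=p(z)=\tfrac12\bar Fz^2-(S-iM)z+\tfrac12G\tag{11}$$
for some complex constants $F,G$ and real constants $S,M$.

These constants are the conserved currents. A Möbius variation $\delta z=q(z)$ has $\mathcal Dv=0$, so its Noether charge is $\operatorname{Re}B(q/\dot z,w)$. For $q=a,\ z,\ iz,\ \bar az^2$, Eq. (6) gives $\operatorname{Re}(a\bar F)$, $S$, $M$ and $\operatorname{Re}(\bar aG)$ respectively.

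The discriminant of $p$ is a complex Casimir invariant:
$$C=(S-iM)^2-\bar FG=\dot w^2-2w\ddot w+2Uw^2.\tag{12}$$
For $L=1$ one has $w=-i/2$ and $C=-(K+i)/2$. The real part of (12) is then the Casimir identity of [1]. At $F=0$, its imaginary part is their constraint $4MS=1$.

### 3.3 Every equilibrium descends from a tension-free state

Because $w$ is invariant, $p(z)\,d/dz$ transforms as a holomorphic vector field on the sphere. It vanishes at infinity precisely when $F=0$. Every such field has a zero. A Möbius transformation sending that zero to infinity removes the tension.

## 4 Trajectories from the conserved currents

### 4.1 A distinguished solution

Let $K$ be a bounded function on the line, and let $\operatorname{Im}\lambda>0$. The curve itself corresponds to $\lambda=i$, but other values will be needed. By Weyl's theory [15, ch. 9], the equation
$$\ddot\psi=\tfrac12(K+\lambda)\psi$$
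has independent solutions $\psi_\pm$, square integrable near $\pm\infty$ and unique up to scale. Let $J_\pm(t)$ be the integral of $|\psi_\pm|^2$ over the half-line between $t$ and $\pm\infty$.

Because $K$ is bounded, the $H^2$ norm of a solution on a unit interval is controlled by its $L^2$ norm. Hence there is a constant $a>0$ with
$$J_\pm\ge2a\,(|\psi_\pm|^2+|\dot\psi_\pm|^2).$$
Integrating $\partial\operatorname{Im}(\bar\psi\dot\psi)=\frac12|\psi|^2\operatorname{Im}\lambda$ shows that $\psi_\pm$ never vanish, and that $m_\pm=\dot\psi_\pm/\psi_\pm$ satisfy
$$\mp\operatorname{Im}m_\pm=\frac{\operatorname{Im}\lambda}{2}\,\frac{J_\pm}{|\psi_\pm|^2}\ \ge\ a\,(1+|m_\pm|^2)\operatorname{Im}\lambda.\tag{13}$$
Thus $m_\pm$ are bounded, and $|\psi_\pm|^2/J_\pm=\mp\dot J_\pm/J_\pm$ lies between two positive constants. It follows that $\zeta=\psi_-/\psi_+$ tends to $0$ as $t\to-\infty$ and to $\infty$ as $t\to+\infty$.

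Now define the diagonal Green's function
$$g=\frac{\zeta}{\dot\zeta}=\frac1{m_--m_+}.$$
By (13), both $g$ and $1/g$ are bounded. Eq. (13) and Eq. (6) also give
$$\operatorname{Im}g<0,\qquad\dot g^2-2g\ddot g+2(K+\lambda)g^2=1.\tag{14}$$
The kernel of $D-2\lambda\partial$ is spanned by $g/\zeta$, $g$ and $g\zeta$. Therefore *its only bounded elements are the multiples of $g$.*

### 4.2 Bounded equilibria are spirals

Take $\lambda=i$. On a bounded equilibrium, $w$ is bounded. Hence $w=cg$ for a constant $c$, with $c^2=C$.

The curve is a Möbius image of $\zeta$. Along $\zeta$ the polar angle increases strictly, because $\operatorname{Im}(1/g)>0$, and the radius runs from $0$ to $\infty$. For this spiral, $p(\zeta)=c\zeta$. Thus $F=G=0$ and $S-iM=-c$. If $c\ne0$, the spiral is given by the quadrature
$$\zeta(t)=\zeta(0)\exp\Big(-(S-iM)\int_0^t\frac{dt}{w}\Big).$$
If $c=0$, all currents vanish.

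An image with finite poles $z_\pm=z(\pm\infty)$ has $p=c\,(z-z_-)(z-z_+)/(z_--z_+)$. Its tension is therefore
$$\bar F=\frac{2c}{z_--z_+}.\tag{15}$$
The inverse-distance law found in [1] for loxodromes thus holds for every energy. When $c\ne0$, the only tension-free images are $\zeta$ and $1/\zeta$, up to similarity.

### 4.3 Self-similarity is periodicity

If $K$ has period $\ell$, the uniqueness of $\psi_\pm$ makes $g$ periodic. Then $\zeta(t+\ell)$ is a constant multiple of $\zeta(t)$.

Conversely, a similarity between two such spirals preserves $K$, the conformal arc-length and the end at infinity. It therefore acts on $t$ by a translation. If a similarity other than the identity carries a spiral onto itself, this translation is a non-zero period of $K$. This completes the proof of (A).

For $L=K+\beta$, Eq. (10) reads $\dddot K=(3K-\beta)\dot K$. Its bounded solutions are periodic, apart from the solitary waves on the separatrix (cf. [5]). At this order, self-similarity fails only on the boundary of the family. The next order is different.

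## 5 Tension-free states of the conformal bending energy

Let $L=\frac12K^2+\alpha K+\beta$. Then
$$E=K+\alpha,\qquad2\Lambda=-\ddot K+\tfrac32K^2+\alpha K-\beta.$$

### 5.1 A spectral polynomial

Define
$$W(\lambda,t)=2(\lambda^2+1)-\lambda E+\Lambda.\tag{16}$$
The first identity in (10) and $\dot E=\dot K$ give $(D-2\lambda\partial)W=D\Lambda-2\dot E$. In equilibrium, $W$ therefore lies in the kernel of $D-2\lambda\partial$ for every $\lambda$. Consequently
$$R(\lambda)=\dot W^2-2W\ddot W+2(K+\lambda)W^2\tag{17}$$
is independent of $t$. Since $W(i,t)=-iw$, one has $R(i)=-C$.

Expanding (17) gives
$$R=8\lambda^5-8\alpha\lambda^4+(16+2\alpha^2-4\beta)\lambda^3+\cdots.$$
The five roots of $R$ thus satisfy
$$\sum_j\lambda_j=\alpha,\qquad\sum_j\Big(\lambda_j-\frac\alpha5\Big)^2=\beta+\frac3{10}\alpha^2-4.\tag{18}$$

### 5.2 The threshold

Consider a bounded equilibrium with $K$ not constant. For $\operatorname{Im}\lambda>0$, section 4.1 gives $W=c(\lambda)\,g$ with $c(\lambda)^2=R(\lambda)$. If $c(\lambda)$ vanished, the imaginary part of (16) would make $E$ constant. So neither $R$ nor $W(\cdot,t)$ vanishes in the upper half-plane.

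Both polynomials are real, so all their roots are real. Denote them by $\lambda_1\ge\dots\ge\lambda_5$ and $\nu_1(t)\ge\nu_2(t)$. In the upper half-plane define
$$\theta(\lambda)=\sum_j\arg(\lambda-\nu_j)-\tfrac12\sum_j\arg(\lambda-\lambda_j),$$
with all arguments in $(0,\pi)$. By (14), $W^2/R=g^2$ is never positive, so $\theta$ is never a multiple of $\pi$. It tends to $-\pi/4$ at $i\infty$. Hence $-\pi<\theta<0$.

Letting $\lambda$ approach a real point $x$ that is not a root gives
$$0\le\#\{\lambda_j>x\}-2\,\#\{\nu_j>x\}\le2.$$
Together with (16), this yields
$$\lambda_3\le\nu_1\le\lambda_2,\qquad\lambda_5\le\nu_2\le\lambda_4,\qquad K=2(\nu_1+\nu_2)-\alpha.\tag{19}$$
Since $K$ is not constant, the five real roots cannot all coincide. By (18), $\beta+\frac3{10}\alpha^2>4$.

### 5.3 Complete equilibria are bounded

Boundedness follows from a rescaling argument of the type used in [16]. The EL equation, $D(\Lambda+2)=0$, expresses $K_5$ as a polynomial in lower derivatives. It is preserved by
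$$K(t)\to\rho^{-2}K(t_0+t/\rho),\qquad\alpha\to\rho^{-2}\alpha,\qquad\beta-4\to\rho^{-4}(\beta-4).$$
Under this change, $R(\lambda)\to\rho^{-10}R(\rho^2\lambda)$.

Suppose that $N=\sum_{j=0}^4|K_j|^{1/(j+2)}$ is unbounded on a complete equilibrium. Choose points $s_l$ with $N(s_l)\to\infty$. Let $t_l$ maximize $(1-|t-s_l|)N(t)$ on $|t-s_l|\le1$, and put
$$\rho_l=N(t_l),\qquad d_l=1-|t_l-s_l|.$$
Then $d_l\rho_l\to\infty$, and $N\le2\rho_l$ on $|t-t_l|\le d_l/2$.

Rescale about $t_l$ with $\rho=\rho_l$. A subsequence converges locally in $C^4$ to a complete solution with
$$N(0)=1,\qquad N\le2,\qquad\alpha=0,\qquad\beta=4,\qquad R=8\lambda^5.$$
By section 5.2 this solution is a constant $k$. Eq. (17) then makes $-k$ a root of $R$, so $k=0$. This contradicts $N(0)=1$.

Thus $N$ is bounded, and the EL equation bounds all higher derivatives.

### 5.4 Decorations that never repeat

Suppose that $\beta+\frac3{10}\alpha^2>4$. The strictly ordered real quintuples satisfying (18) form a connected open subset of a three-sphere. Fix one, and with it $R$.

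Evaluate (17) at $\lambda=\nu_j$ and set $d\tau=dt/(\nu_1-\nu_2)$. This gives Dubrovin's equations [11]:
$$(d\nu_j/d\tau)^2=R(\nu_j)/4.\tag{20}$$
A root $\nu_j$ cannot rest at a turning point, because there $dR/d\lambda=-2W_\lambda\ddot W\ne0$. So $\nu_1$ and $\nu_2$ oscillate independently across the intervals (19), with periods
$$\tau_1=4\int_{\lambda_3}^{\lambda_2}\frac{d\lambda}{\sqrt R},\qquad\tau_2=4\int_{\lambda_5}^{\lambda_4}\frac{d\lambda}{\sqrt R}.$$

Conversely, take two such oscillations with arbitrary phases, and put $W=2(\lambda-\nu_1)(\lambda-\nu_2)$. By (20), $R-\dot W^2=WY$ with $Y$ cubic in $\lambda$. Differentiating in $t$ shows that $Y+2\ddot W$ vanishes at both $\nu_j$. Hence $Y+2\ddot W=2(\lambda+K)W$ for some function $K(t)$, and (17) holds. The coefficients of $\lambda^4$ and $\lambda^3$ in (17) reproduce (16), and its $t$-derivative gives the EL equation.

Each quintuple thus yields a two-torus of bounded equilibria, with $C=-R(i)\ne0$. The Abel map linearizes the motion in $t$ [11], so $K$ is quasi-periodic. Since $K$ and $W$ determine each other, $K$ is periodic exactly when $\tau_1/\tau_2$ is rational.

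This ratio is analytic in the roots. It is also invariant under increasing affine changes of $\lambda$, so the constraints (18) do not restrict its values. As the two intervals shrink to points $x_1>x_2$, it tends to
$$\sqrt{(\lambda_1-x_2)/(\lambda_1-x_1)}.$$
It is therefore not constant, and it is irrational outside a set of measure zero. Together with section 4.3, this proves (B).

## 6 Chaotic tension-free states

Let $L=L_0+\alpha K+\beta$, with $L_0$ and $k$ as in (C). The term in $\gamma$ is absorbed into $L_0$, which does not change $\Delta$. Write $U_0=k+i$.

### 6.1 Fixing the torque and the scaling current

Fix $c\in\mathbb C$ and consider the system
$$\dot g^2-2g\ddot g+2Ug^2=1,\qquad E=\operatorname{Re}(cg).\tag{21}$$
Work near $K=k$ and $g=g_0=(2U_0)^{-1/2}$, where $\operatorname{Im}g_0<0$. The first equation determines $\ddot g$. The second determines $K_{2n}$, or $K$ itself if $n=0$. So (21) is a smooth system in $2n+4$ real dimensions. It involves $\alpha$ but not $\beta$.

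Differentiating the first equation gives $\mathcal Dg=0$. Since $\dot T=E\dot K$, the function
$$I=T+\operatorname{Re}\big[c\,(\ddot g-2Ug)\big]\tag{22}$$
is conserved. By (8), the condition $I=0$ states that $\operatorname{Im}(cg)=\Lambda$. Solutions with $I=0$ are therefore equilibria, with $w=cg$. If such a solution stays near $(k,g_0)$ for all $t$, then $g$ is the function of section 4.1. The associated spiral then has $S-iM=-c$.

Take $w_0=cg_0$ as a free complex parameter. Choose $\alpha=\operatorname{Re}w_0-V'(k)$, so that $(k,g_0)$ is a fixed point. Choose $\beta$, which enters $I$ additively, so that $I=0$ there.

### 6.2 A fourfold zero eigenvalue

Put $K=k+\xi$ and $g=g_0(1+y)$. The linearized system is
$$\ddot y-2U_0y=\xi,\qquad e(\partial^2)\xi=\operatorname{Re}(w_0y).$$
The squares $\sigma$ of its eigenvalues are the roots of
$$\chi(\sigma)=\big[(\sigma-2k)^2+4\big]\phi(\sigma),\qquad\phi(\sigma)=e(\sigma)+\frac12\Big(\frac{w_0}{2U_0-\sigma}+\frac{\bar w_0}{2\bar U_0-\sigma}\Big).\tag{23}$$
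Write $\chi=a_0+a_1\sigma+\sigma^2r(\sigma)$. The polynomial $r$ has degree $n$ and is independent of $w_0$. The map $w_0\mapsto(a_0,a_1)$ is an affine bijection.

Assume that
$$r(\sigma)\ne0\quad\text{for all }\sigma\le0.\tag{24}$$
Adding $\frac12\gamma K^2$ to the density adds $\gamma$ to $r$. So (24) holds for all $\gamma$ in a half-line.

Fix a number $P$, to be specified in section 6.4, and choose $w_0(\epsilon)$ so that
$$a_0=r(0)\,\epsilon^4,\qquad a_1=r(0)\,P\epsilon^2.\tag{25}$$
Since $w_0(\epsilon)$ is a non-constant polynomial, $c\ne0$ for small $\epsilon>0$. The two small roots of $\chi$ are those of a factor $\sigma^2+\omega_1\sigma+\omega_0$, where
$$\omega_1=P\epsilon^2+O(\epsilon^4),\qquad\omega_0=\epsilon^4+O(\epsilon^6).$$

The nearby fixed points of (21) are the zeros of
$$h(\xi)=V'(k+\xi)+\alpha-\operatorname{Re}\big[w_0(1+\xi/U_0)^{-1/2}\big].$$
Using $e(0)=V''(k)$ and comparing with (23), one finds
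$$h'(0)=\phi(0)=\frac{r(0)\,\epsilon^4}{4|U_0|^2},\qquad h''(0)=\Delta-3\phi'(0)=\Delta+O(\epsilon^2).$$
Because $\Delta\ne0$, there is a second fixed point at
$$\xi_*=A\epsilon^4\big(1+O(\epsilon^2)\big),\qquad A=-\frac{r(0)}{2|U_0|^2\Delta}.\tag{26}$$

On constant states, (22) is $V+\alpha K+\beta-2\operatorname{Re}(cUg)$ with $g=(2U)^{-1/2}$. The derivative of this expression with respect to $\xi$ is $h$. The value of $I$ at the second fixed point is therefore
$$I_*=\int_0^{\xi_*}h\,d\xi=-\frac{\Delta A^3}{12}\,\epsilon^{12}\big(1+o(1)\big).\tag{27}$$

### 6.3 Reduction to a fourth-order equation

At $\epsilon=0$, condition (24) makes zero the only eigenvalue on the imaginary axis, with multiplicity four. By the center manifold theorem with parameters [17], there is a locally invariant four-dimensional manifold for each small $\epsilon$. It depends on $\epsilon$ with any prescribed finite smoothness, and it contains all nearby fixed points.

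The generalized kernel consists of the linearized solutions that are polynomial in $t$. For these, $\partial^4r(\partial^2)\xi=0$, so $\xi$ is a cubic, and $y$ is determined by $\xi$. Hence $\xi$ and its first three derivatives $\xi_1,\xi_2,\xi_3$ are coordinates on the center manifold.

Assign weight $1$ to $\epsilon$ and weight $4+j$ to $\xi_j$. The origin is fixed for every $\epsilon$, and its four small eigenvalues are known. The reduced equation therefore has the form
$$\xi_4=-\omega_1\xi_2-\omega_0\xi+Q\xi^2+(\text{terms of weight}\ge9).$$
It must admit the fixed point (26), which forces $Q=1/A$. Substituting $\xi=A\epsilon^4u(\epsilon t)$ gives
$$u_4+Pu_2+u-u^2=O(\epsilon),\tag{28}$$
where $u_j$ is the $j$th derivative of $u$. By Taylor's theorem, the remainder is $O(\epsilon)$ in $C^1$ on compact sets.

At $\epsilon=0$, Eq. (28) conserves
$$\mathcal H=u_1u_3-\tfrac12u_2^2+\tfrac P2u_1^2+\tfrac12u^2-\tfrac13u^3.$$

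It remains to show that the exact integral $I$ reduces to $\mathcal H$. Expand $I$ on the center manifold in powers of $\epsilon$, and let $\epsilon^dI_d$ be the first non-vanishing term. By (27), $d\le12$. The coefficient $I_d$ is a polynomial in $u,u_1,u_2,u_3$ without constant term. Its weight is at most $d$, where $u_j$ has weight $4+j$. It is conserved by the limiting equation, so its part of highest weight is conserved by $u_4=u^2$.

The monomials of weight at most 12, grouped by weight, are
$$u;\quad u_1;\quad u_2;\quad u_3;\quad u^2;\quad uu_1;\quad uu_2,\ u_1^2;\quad uu_3,\ u_1u_2;\quad u_1u_3,\ u_2^2,\ u^3.$$
Differentiating each group shows that the only conserved combinations are the multiples of $u_1u_3-\frac12u_2^2-\frac13u^3$. Subtracting the corresponding multiple of $\mathcal H$ from $I_d$ leaves an integral of lower weight, which must vanish. Hence $d=12$, and in $C^2$ on compact sets
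$$\epsilon^{-12}I\to\text{const}\cdot\mathcal H,\qquad\text{const}\ne0.\tag{29}$$

### 6.4 The horseshoe

Two published results apply to (28) at $\epsilon=0$.

- Buffoni, Champneys and Toland [13] proved that, for $P>-2$ sufficiently close to $-2$, the origin is a saddle-focus with a homoclinic orbit that is transverse within the level $\mathcal H=0$.
- Devaney [12] proved that, in an analytic Hamiltonian system with two degrees of freedom, such an orbit implies a horseshoe in the same level. This is a compact hyperbolic invariant set, without fixed points, on which the flow is a suspension of the full shift on two symbols.

Fix such a value of $P$. The critical points of $\mathcal H$ are fixed points, so $d\mathcal H\ne0$ on the horseshoe. By (28) and (29), the level $I=0$ is nearby a three-dimensional manifold, whose flow is $C^1$ close to that on $\mathcal H=0$. Compact hyperbolic sets persist, up to orbit equivalence, under $C^1$ small perturbations [18, §18.2]. The horseshoe is therefore present for every small $\epsilon>0$.

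Now fix such an $\epsilon$, and with it $c$. Include a displacement of $\alpha$ among the parameters of the center manifold. Small changes of $\alpha$ and $\beta$ perturb the reduced flow and the level $I=0$ only slightly, so the horseshoe persists on an open set of multipliers.

By section 6.1, each of its orbits defines a bounded tension-free spiral with $S-iM=-c\ne0$. The function $K(t)$ determines the orbit, because $\xi,\dots,\xi_3$ are coordinates. By section 4.3, distinct orbits give dissimilar spirals, and exactly the periodic orbits give self-similar ones. The energy is thus chaotic, which proves the general statement in (C).

### 6.5 The simplest energies

**Functions of the conformal curvature.** If $L_0=f(K)$, then $e=r=f''(k)$ and $\Delta=f'''(k)$. Unless $f$ is a polynomial of degree at most two, there is a $k$ at which both are non-zero. Condition (24) then holds with $\gamma=0$. Setting $a_0=a_1=0$ shows that the chaotic multipliers accumulate at
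$$\alpha=-f'(k)-4kf''(k),\qquad\beta=4(1-3k^2)f''(k)-f(k)-\alpha k.$$
For $f=K^2/2$, where $\Delta=0$, these formulas trace out exactly the threshold parabola of (B). For $f=K^2/2+K^4$ and small $k\ne0$, they give points near $(0,4)$. Chaos therefore occurs even for positive, strictly convex polynomial densities.

**The square of the derivative.** If $L_0=K_1^2/2$, then $e=-\sigma$, $r=4k-\sigma$ and $\Delta=-3$. Condition (24) holds for every $k>0$, and the chaotic multipliers accumulate at
$$(\alpha,\beta)=-4(k^2+1)\,(1,\,3k).$$
This completes the proof of (C).

**Sharpness.** For $L_0=\frac b2K_1^2+V(K)$ with $b$ constant, $\Delta=V'''(k)-3b$. So (C) applies unless $V'''\equiv3b$.

In the exceptional case, $E$ is a linear combination of $1$, $K$ and $\frac32K^2-\ddot K$. These are proportional to the first three Lenard polynomials, defined by $\ell_0=1$ and $D\ell_j=2\dot\ell_{j+1}$. The first equation in (10) then makes $\Lambda$ a combination of $\ell_0,\dots,\ell_3$. The second becomes a stationary equation of the KdV hierarchy, which is completely integrable [10].

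Within this class, an energy is therefore either of KdV type for all multipliers $(\alpha,\beta,\gamma)$, or chaotic for some of them.

## 7 Conclusions

The mechanical framework of [1] extends to every local Möbius invariant energy. One polynomial contains all the conserved currents, its zeros are the poles of a bounded equilibrium, and moving a pole to infinity removes the tension.

Vanishing tension does not, however, force the decoration to repeat. With the multipliers included, a density linear in $K$ produces periodic decorations. A quadratic density produces quasi-periodic ones above a sharp threshold, and none otherwise. Any other function of $K$ produces chaotic ones for suitable multipliers. In that case uncountably many dissimilar spirals share all four conserved currents, and only countably many of those in the horseshoe are self-similar.

Two questions are left open. Result (C) does not decide whether $\int dt\,K_1^2$ has bounded decorated spirals when both multipliers vanish. Nor does it cover higher-order densities with $\Delta\equiv0$, such as $K_2^2$. It would be interesting to know whether the KdV densities are the only ones, at any order, that escape chaos.
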